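\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Determination of Polyhedral Elastic Inclusions\\ from One Arbitrary Measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of a polyhedral inclusion in a three-dimensional isotropic elastic body from a single static experiment, the traction being recorded on an arbitrarily small part of the boundary. We prove that every experiment which reveals the presence of the inclusion determines it in the class of simple polyhedra, those with three edges at each vertex. The inclusion need not be convex or connected. When it is stiffer or softer than the body, every boundary displacement other than a rigid motion is such an experiment. The same data determine the convex hull of an arbitrary polyhedron. The recovery is H\"older stable on compact families of simple polyhedra, and Lipschitz stable away from a nowhere dense analytic set.
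\end{abstract}

\section{Introduction}

In non-destructive testing, geodesy and elastography one tries to locate a region of anomalous stiffness from displacements and forces observed at the surface of a body; see \cite{BC} for a survey. Most uniqueness theorems for this problem use infinitely many experiments. In practice very few are available, and often the load cannot be chosen.

Here we consider a single experiment with an arbitrary load. A body $\Omega\subset\RR^3$ with constant isotropic elastic tensor $\CC^e$ contains a polyhedron $D$ with constant isotropic tensor $\CC^i$. A boundary displacement $\psi$ produces the solution $u\in H^1(\Omega)$ of
\begin{equation}\label{bvp}
\begin{cases}
\dive\big((\CC^e+(\CC^i-\CC^e)\chi_D)\nabla u\big)=0&\text{in }\Omega,\\
u=\psi&\text{on }\partial\Omega,
\end{cases}
\end{equation}
and the traction is recorded on an open set $\Sigma\subset\partial\Omega$. Our main result, Theorem \ref{main}, says that if this traction differs from that of the body without inclusion, then it determines $D$ among all simple polyhedra.

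When the whole Dirichlet-to-Neumann map is known, the theory goes back to Isakov \cite{Is} for conductors. Logarithmic stability for smooth elastic inclusions was proved in \cite{ADCMR}. For polyhedra, Lipschitz stability from the local map was obtained in \cite{ABFV} for conductors, and by Aspri, Beretta, Francini, Morassi, Rosset, Sincich and Vessella \cite{A7} for elastic bodies. The latter paper is our starting point. It leaves open uniqueness and stability from finitely many measurements.

That question has a long history in the scalar case. Friedman and Isakov \cite{FI} determined from one measurement a convex polyhedron whose diameter is smaller than its distance from the boundary. Barcel\'o, Fabes and Seo \cite{BFS} removed the distance condition by using a special current. Seo \cite{Seo} treated non-convex polygons with two suitable currents, and Hanke \cite{Ha} proved Lipschitz stability in that setting. For stability in the convex case see \cite{LT,Ts}. Very recently Harrach \cite{Har} showed that one \emph{generic} current determines every piecewise polynomial conductivity on a polyhedral subdivision; see also Alberti, Sanna and Santacesaria \cite{ASS}. Their arguments count dimensions, and do not decide whether a given input works. For the Lam\'e system, the corner theorems known to us \cite{DLS,XH} concern a contrast in the density rather than in the moduli. We know of no earlier result that determines non-convex penetrable polyhedra in a three-dimensional elastic body from one arbitrary static measurement.

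We show that the displacement is singular at every vertex and along every edge of a simple polyhedron, whatever the load. The main steps are the following.

\begin{enumerate}
\item {\em Reflection identities}\\
We write the transmission conditions on a plane as linear relations among harmonic functions and their mirror images (Lemma \ref{reflection}). These are a form of the classical image formulas \cite{Ro,Du,Ad}. The feature we use is that, among the four fields given by two materials at two mirror points, any two control the others.

\item {\em Singularity at the vertices}\\
A solution that is analytic at a vertex is a polynomial (Proposition \ref{poly}). Taylor expansions at corners were used in scattering theory in \cite{EH1}. Our argument is an estimate for large degree, and it has no scalar counterpart: for conductors, symmetric vertices carry analytic solutions of arbitrarily high degree.

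\item {\em Singularity at the edges}\\
Non-convex polyhedra may share their exposed vertices, so the previous step is not enough. We prove that analyticity across one edge forces analyticity at a trihedral endpoint (Proposition \ref{edge}), by continuing the two fields over a growing spherical cap. Reflection arguments are familiar for impenetrable polyhedra \cite{AR,EH2}. Here reflections are not symmetries of the problem, and for rational dihedral angles we combine them with a differential system in the angular variable.

\item {\em Stability}\\
The measurement depends analytically on the planes of the faces. As in C\^arstea \cite{Ca}, uniqueness and the \L ojasiewicz inequality then give H\"older stability.
\end{enumerate}

The results have two limitations. For a non-convex polyhedron having vertices with four or more edges we determine only the convex hull. Moreover, unlike in \cite{A7}, the stability constants are not constructive, and the Lipschitz rate is proved only outside an exceptional analytic set of polyhedra.

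Section \ref{s2} contains the notation and the hypotheses, and Section \ref{s3} the main results. Section \ref{s4} is devoted to geometry. Vertices are treated in Section \ref{s5} and edges in Section \ref{s6}. The main results are proved in Section \ref{s7}, and two lemmas on analytic continuation in Section \ref{s8}.

\section{Notation and a priori information}\label{s2}

\subsection{Notation}

Given a unit vector $n$, we set $P=n^\perp$ and $t=x\cdot n$, and denote by $R$ the reflection in $P$. For a vector field $v$ we write $v_n=v\cdot n$, and $v_\tau$ for its component along $P$. The operators $\nabla_\tau$, $\dive_\tau$, $\curl_\tau$, $\Delta_\tau$ act in the variables of $P$.

The dot product is extended bilinearly to complex vectors, and $\zeta\neq0$ is \emph{null} if $\zeta\cdot\zeta=0$. If $\omega\in S^2$, $\zeta$ is null and $\zeta\cdot\omega=0$, then for real $b$
\begin{equation}\label{null}
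b\cdot\zeta=0\iff b\text{ is parallel to }\omega .
\end{equation}
The index $m\in\{e,i\}$ denotes one material and $m'$ the other. We write $[f]=f^i-f^e$, where each term is formed with the constants of its own material. Solutions may be complex valued.

\subsection{A priori information}

\begin{definition}
A \emph{polyhedron} is a nonempty finite union $D$ of closed tetrahedra whose boundary is a closed topological surface, not necessarily connected. Near $x\in\partial D$ the set $D$ is a cone with apex $x$. We call $x$ a \emph{face point} if this cone is a half-space, an \emph{edge point} if it is a wedge of opening different from $\pi$, and a \emph{vertex} otherwise. Faces and edges are the connected components of the sets of face points and edge points. A vertex is \emph{trihedral} if exactly three edges meet there, and $D$ is \emph{simple} if all its vertices are trihedral.
\end{definition}

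Prisms over arbitrary polygons and finite unions of boxes in general position are simple. No condition is imposed on the angles, the genus, or the number of faces or components.

\begin{enumerate}[label=\textbf{(\textit{H\arabic*})}]
\item \textit{Domain.} $\Omega\subset\RR^3$ is a bounded Lipschitz domain with connected boundary, and $\Sigma\subset\partial\Omega$ is open and nonempty.
\item \textit{Polyhedral inclusion.} All inclusions are polyhedra contained in $\Omega$.
\item \textit{Elastic material.} The tensors $\CC^e,\CC^i$ are constant and isotropic, with Lam\'e moduli satisfying $\mu>0$ and $3\lambda+2\mu>0$. With $\kappa=(\lambda+3\mu)/(\lambda+\mu)>0$, we assume
\begin{equation}\label{contrast}
\mu^i\ne\mu^e,\qquad \kappa^i/\mu^i\neq\kappa^e/\mu^e .
\end{equation}
\end{enumerate}
Since $\kappa/\mu=1/\mu+2/(\lambda+\mu)$, condition \eqref{contrast} follows from the monotonicity assumption of \cite{A7}, which can be written as
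\begin{equation}\label{mono}
[\mu]\,[3\lambda+2\mu]>0 .
\end{equation}

\section{Inverse problem formulation and main result}\label{s3}

Hypotheses (H1)--(H3) are in force throughout. Let $H^{-1/2}_{co}(\Sigma)$ be the dual of the space of functions in $H^{1/2}(\partial\Omega)$ supported in $\Sigma$. Fix $\psi\in H^{1/2}(\partial\Omega)$, which may itself be supported in $\Sigma$. We denote by $\Lambda_D^\Sigma\psi\in H^{-1/2}_{co}(\Sigma)$ the traction on $\Sigma$ of the solution of \eqref{bvp}. We say that $\psi$ \emph{detects} $D$ if $\Lambda^\Sigma_D\psi\ne\Lambda^\Sigma_\emptyset\psi$.

\begin{theorem}\label{main}
Let $D_0,D_1$ be simple polyhedra and let $\psi$ detect $D_0$. Then
\[
\Lambda^\Sigma_{D_0}\psi=\Lambda^\Sigma_{D_1}\psi\quad\Longrightarrow\quad D_0=D_1 .
\]
If \eqref{mono} holds, every $\psi$ that is not the trace of an infinitesimal rigid motion detects every polyhedron.
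\end{theorem}

Detection cannot be dispensed with. If $[3\lambda+2\mu]=0$, then $u=x$ is a solution for every $D$.

\begin{theorem}\label{hull}
Let $D_0,D_1$ be arbitrary polyhedra, let $\psi$ detect $D_0$, and let $\Lambda^\Sigma_{D_0}\psi=\Lambda^\Sigma_{D_1}\psi$. Then $\conv D_0=\conv D_1$. This remains true if $D_0$ and $D_1$ are made of two unknown materials with shear moduli different from $\mu^e$. If they are made of the same material, \eqref{mono} holds and $D_0$ is convex, then $D_0=D_1$.
\end{theorem}

The simple polyhedra in $\Omega$ form a real-analytic manifold $\mathcal S$, with the planes of the faces as local coordinates; see Section \ref{s7}. Its components have different finite dimensions.

\begin{theorem}\label{stab}
Assume \eqref{mono}, and let $\psi$ not be the trace of an infinitesimal rigid motion. For every compact $\mathcal K\subset\mathcal S$ there are $C>0$ and $\theta\in(0,1]$ such that the Hausdorff distance satisfies
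\begin{equation}\label{holder}
d_H(\partial D_0,\partial D_1)\le C\,\|\Lambda^\Sigma_{D_0}\psi-\Lambda^\Sigma_{D_1}\psi\|^\theta_{H^{-1/2}_{co}(\Sigma)},\qquad D_0,D_1\in\mathcal K .
\end{equation}
Moreover, there is a closed nowhere dense analytic set $\mathcal N\subset\mathcal S$, independent of $\mathcal K$, such that \eqref{holder} holds with $\theta=1$ when $D_1\in\mathcal K$ and $D_0$ ranges over a compact subset of $\mathcal K\setminus\mathcal N$.
\end{theorem}

These results rest on the following one. A small ball centred at $x\in\partial D$ is divided by $\partial D$ into two connected open sets, the \emph{phases}. Let $u^e,u^i$ be the restrictions of $u$ to them. We say that $x$ is a \emph{regular point} of $u$ if one of these two fields extends analytically to a neighbourhood of $x$. In that case so does the other. Indeed, one solves the Cauchy problem on the plane of an adjacent face by the Cauchy--Kovalevskaya theorem and applies Holmgren's theorem. Face points are always regular (see Section \ref{s8}).

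\begin{theorem}\label{sing}
Let $D$ be a polyhedron detected by $\psi$, and let $u$ solve \eqref{bvp}.
\begin{enumerate}[label=(\roman*)]
\item No vertex of $D$ is a regular point of $u$. For this, \eqref{contrast} may be replaced by $\mu^i\neq\mu^e$.
\item No point of an edge with a trihedral endpoint is a regular point of $u$.
\end{enumerate}
\end{theorem}

\section{Some useful geometrical results}\label{s4}

The \emph{link} of $D$ at $V\in\partial D$ is the intersection of $S^2$ with the cone describing $\partial D-V$ near the origin. It is a simple closed curve made of arcs of great circles, and its corners are the directions of the edges. We use the words face and phase also for the corresponding subsets of $S^2$.

At a vertex the link has at least three corners. The normals of the faces therefore span $\RR^3$, since otherwise all the edges would lie on one line. At a trihedral vertex the three edge directions are thus linearly independent, and each face is one of the two arcs of great circle joining two of them. At most one of these arcs is longer than $\pi$, because two long arcs issuing from $a$ would meet at $-a$.

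For a compact set $K\subset\Omega$, let $\mathcal G(K)$ be the intersection of $\Omega$ with the unbounded component of $\RR^3\setminus K$.

\begin{lemma}\label{ucp}
Let $u_0,u_1$ solve \eqref{bvp} for two inclusions, with the same $\psi$ and the same traction on $\Sigma$. If the two elastic tensors agree outside the compact set $K\subset\Omega$, then $u_0=u_1$ in $\mathcal G(K)$.
\end{lemma}

\begin{proof}
Since $\partial\Omega$ is connected, $\mathcal G(K)$ is connected and contains a collar of $\partial\Omega$. The difference $u_0-u_1$, extended by zero across $\Sigma$, solves the exterior Lam\'e system there, so it vanishes near $\Sigma$. It remains zero within each phase by analyticity, and across each face by Holmgren's theorem. Edges and vertices do not disconnect $\mathcal G(K)$.
\end{proof}

\begin{proposition}\label{geo}
Let $D_0\neq D_1$ be simple polyhedra, and let $K$ be the closure of their symmetric difference. There is a point $x\in\overline{\mathcal G(K)}$ that is an edge point of one of them, and neither an edge point nor a vertex of the other.
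\end{proposition}

\begin{proof}
The set $K$ is a finite union of tetrahedra. Take a vertex of the polytope $\conv K$ as the origin. Near the origin, $K$ is the cone over a set $K'\subset S^2$ with nonempty interior, contained in an open hemisphere. Let $T$ be the spherical convex hull of $K'$. In a small ball, the complement of the cone over $T$ is connected and meets the complement of $\conv K$. Hence it lies in $\mathcal G(K)$.

Let $\omega$ be a corner of $T$ and $x=\varepsilon\omega$, with $\varepsilon>0$ small. Then $x\in K\cap\overline{\mathcal G(K)}$, and near $x$ the set $K$ lies in a wedge of opening less than $\pi$. Near $x$, each $D_k$ is empty, the whole space, a half-space, or a wedge with edge $\RR\omega$. If neither were a wedge, $K$ would contain near $x$ a half-space or two opposite wedges, which is impossible. So $x$ is an edge point of at least one polyhedron.

Suppose that the proposition is false. Then every corner of $T$ is an edge direction of both polyhedra. As $T$ has at least three corners, the origin is a vertex of both, with the same three edge directions. If the two links joined two of these directions by different arcs, $K'$ would contain a whole great circle. Hence the links coincide. Near the origin $D_0$ and $D_1$ are then equal or complementary, so $K'$ is empty or the whole sphere. This is a contradiction.
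\end{proof}

\section{A first step: singularity at the vertices}\label{s5}

\subsection{Reflection identities}

To a solution $v$ of a Lam\'e system with constant moduli, with stress $\sigma=\CC\nabla v$, we associate
\begin{equation}\label{defs}
\phi=\frac{\lambda+\mu}2\dive v,\qquad H=\mu v+\phi\,x,\qquad W=\mu\curl v,\qquad \Theta_n=2\partial_nH_n-\kappa\phi .
\end{equation}
The system reads $\mu\Delta v=-2\nabla\phi$, and $\mu\dive v=(\kappa-1)\phi$. It follows that all the functions in \eqref{defs} are harmonic, and that
\begin{equation}\label{divcurl}
\dive H=(\kappa+2+x\cdot\nabla)\phi,\qquad \curl W=(\kappa+1)\nabla\phi,\qquad W=\curl H+x\times\nabla\phi .
\end{equation}
A pair $(v^e,v^i)$ of solutions of the two Lam\'e systems, defined on a common open set, is \emph{matched} on $P=n^\perp$ if $[v]=0$ and $[\sigma n]=0$ on $P$. At a regular point, the extensions of $u^e,u^i$ are matched on the plane of every adjacent face.

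\begin{lemma}\label{reflection}
Let $(v^e,v^i)$ be matched on $P$ in a ball centred on $P$. In this ball,
\begin{align}
[\phi+\Theta_n\circ R]&=0,& [(\kappa\phi-\Theta_n\circ R)/\mu]&=0,\label{PSV}\\
[W_n-W_n\circ R]&=0,& [(W_n+W_n\circ R)/\mu]&=0.\label{SH}
\end{align}
Moreover, the following functions are odd in $t$:
\begin{equation}\label{odd}
[v_n+t\phi/\mu],\qquad [\sigma n+2t\nabla\phi],\qquad [(1-t\partial_n)v_\tau-t^2\nabla_\tau\phi/\mu].
\end{equation}
\end{lemma}

\begin{proof}
On $P$ we have $\Theta_n=2\mu\partial_nv_n+(2-\kappa)\phi$. Since $H_n$ is harmonic, we also have $\partial_n\Theta_n=-2\mu\Delta_\tau v_n-\kappa\partial_n\phi$ there. Using $\dive\sigma=0$, we obtain on $P$
\begin{align*}
\phi+\Theta_n&=\sigma n\cdot n,&\partial_n(\phi-\Theta_n)&=\dive_\tau(\sigma n)_\tau,\\
\kappa\phi-\Theta_n&=2\mu\dive_\tau v_\tau,&\partial_n(\kappa\phi+\Theta_n)&=-2\mu\Delta_\tau v_n,\\
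W_n&=\mu\curl_\tau v_\tau,&\partial_nW_n&=\curl_\tau(\sigma n)_\tau .
\end{align*}
Thus the left-hand sides of \eqref{PSV} and \eqref{SH} are harmonic functions with zero Cauchy data on $P$, and so they vanish.

The first two functions in \eqref{odd} are harmonic and vanish on $P$, hence they are odd. For the third, let $d$ and $g$ be the even parts of $[v_\tau]$ and $[\phi/\mu]$. Then $\Delta d=-2\nabla_\tau g$, and $d$ has zero Cauchy data on $P$. The function $G=\int_0^tg\,dt$ is harmonic and odd, so $d=-t\nabla_\tau G$. Hence $(1-t\partial_n)d=t^2\nabla_\tau g$.
\end{proof}

\begin{remark}\label{two}
Equations \eqref{PSV} are two linear relations among $\phi^e$, $\phi^i$, $\Theta^e_n\circ R$, $\Theta^i_n\circ R$. Up to sign, their columns of coefficients are
\[
(1,\kappa^e/\mu^e),\quad(1,\kappa^i/\mu^i),\quad(1,-1/\mu^e),\quad(1,-1/\mu^i).
\]
By \eqref{contrast} these are pairwise independent. Therefore \emph{any two of the four functions determine the other two linearly}. The same is true of the four functions in \eqref{SH}, whose columns are $(1,\pm1/\mu^e)$ and $(1,\pm1/\mu^i)$. In particular, using only $\mu^e\neq\mu^i$, there are constants $\alpha^m,\beta^m$ such that
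\begin{equation}\label{key}
2\partial_nH^m_n=\kappa^m\phi^m+(\alpha^m\phi^e+\beta^m\phi^i)\circ R .
\end{equation}
\end{remark}

\subsection{Solutions analytic at a vertex}

For a homogeneous polynomial $f=\sum f_\alpha x^\alpha$ of degree $N$, we use the Bombieri norm $\|f\|^2=\sum|f_\alpha|^2\alpha!/N!$. It is invariant under orthogonal maps, and
\begin{equation}\label{bomb}
\|\partial_nf\|\le N\|f\|,\qquad |f(\zeta)|\le\|f\|\quad\text{for complex }\zeta\text{ with }|\zeta|=1 .
\end{equation}
Let $\xi$ be a null vector of length one orthogonal to $n$. For $N\geq1$, the harmonic polynomials annihilated by $\partial_n$ have the orthonormal basis $(\xi\cdot x)^N$, $(\bar\xi\cdot x)^N$. If $f$ is harmonic and orthogonal to both, then
\begin{equation}\label{gap}
\|\partial_nf\|\ge\sqrt N\,\|f\| .
\end{equation}
To see this, write $f=\sum t^kf_k(x_\tau)$, and let $|\cdot|$ be the norm in which the monomials $x^\alpha$ are orthogonal with squared length $\alpha!$. Then
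\[
N!\,\|f\|^2=\sum k!\,|f_k|^2,\qquad (N-1)!\,\|\partial_nf\|^2=\sum k\,k!\,|f_k|^2 .
\]
The operator $\Delta_\tau$ preserves the orthogonality of the polynomials $(\xi\cdot x)^j(\bar\xi\cdot x)^l$ and multiplies their norms by $2\sqrt{jl}$. Since $2f_2=-\Delta_\tau f_0$ and $f_0$ contains only terms with $jl\geq1$, we get $|f_2|\ge|f_0|$. This gives \eqref{gap}.

\begin{proposition}\label{poly}
Let $\mu^e\ne\mu^i$. Let $(v^e,v^i)$ be analytic near the origin and matched on three planes through it with independent normals $n_1,n_2,n_3$. Then $v^e$ and $v^i$ are polynomials.
\end{proposition}

\begin{proof}
The Taylor terms of each degree form a matched pair. So we may assume that the pair is homogeneous of degree $N$, and we show that it vanishes for large $N$. All constants below are independent of $N$.

Write $H^m_j=H^m\cdot n_j=S^m_j+E^m_j$, where $S^m_j$ is the orthogonal projection onto the harmonic polynomials annihilated by $\partial_{n_j}$. Set $S=\sum_{m,j}\|S^m_j\|$ and $\Phi=\|\phi^e\|+\|\phi^i\|$. By \eqref{key} and \eqref{gap},
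\[
\|E^m_j\|\le C\Phi/\sqrt N .
\]
By \eqref{divcurl}, $\dive H^m=(N+1+\kappa^m)\phi^m$. As the normals form a basis, \eqref{bomb} gives $\Phi\le C(S+\Phi/\sqrt N)$. For large $N$, therefore,
\begin{equation}\label{E}
\Phi\le CS,\qquad\|E^m_j\|\le CS/\sqrt N .
\end{equation}

Let $\zeta$ be a null vector of length one orthogonal to $n_1$. On the plane $n_1^\perp$ we have $\mu v\cdot n_1=H_1$ and
\[
x\cdot\sigma n_1=NH_1+x\cdot\partial_{n_1}H-(x\cdot x)\,\partial_{n_1}\phi .
\]
The matching conditions are polynomial identities on this plane, so we may evaluate them at $x=\zeta$:
\begin{equation}\label{eval}
[H_1(\zeta)/\mu]=0,\qquad [NH_1(\zeta)+\zeta\cdot\partial_{n_1}H(\zeta)]=0 .
\end{equation}
Now $\partial_{n_1}S^m_1=0$. For $j\ne1$, a null vector $\xi$ of length one orthogonal to $n_j$ satisfies $|\xi\cdot\zeta|\le q$ with a fixed $q<1$, because the planes are distinct. Hence $|\nabla S^m_j(\zeta)|\le CNq^{N}S$. With \eqref{bomb} and \eqref{E}, this gives $|\partial_{n_1}H^m(\zeta)|\le C\sqrt N\,S$.

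Since $\mu^e\neq\mu^i$, \eqref{eval} now yields $|H^m_1(\zeta)|\le CS/\sqrt N$. By \eqref{E} the same bound holds for $S^m_1(\zeta)$, and likewise for $S_1^m(\bar\zeta)$. These are the two coefficients of $S^m_1$ in the orthonormal basis above. Repeating the argument for the other two planes, we find $S\le CS/\sqrt N$. So $S=0$ for large $N$. Then $\phi^m=0$ and $H^m=0$ by \eqref{E}, and $v^m=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sing}(i)]
If a vertex is regular, Proposition \ref{poly} shows that $u$ is a polynomial in a component of $\Omega\setminus\partial D$. The Cauchy problem for the Lam\'e system with polynomial data on a plane has a polynomial solution. Crossing faces, we find that $u$ is a polynomial in every component. Near $\partial\Omega$, then, $u$ equals a polynomial that solves the exterior Lam\'e system in $\RR^3$ and has trace $\psi$. This polynomial is the solution for $D=\emptyset$, so $\psi$ does not detect $D$.
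\end{proof}

\section{Singularity at the edges}\label{s6}

In this section the origin is a trihedral vertex, with edge directions $a,a_1,a_2$. For $j=1,2$, let $P_j=n_j^\perp$ be the plane containing $a$ and $a_j$, and $R_j$ the reflection in it. Let $P_3$ be the plane containing $a_1$ and $a_2$, $R_3$ its reflection, and $\nu$ its unit normal with $\nu\cdot a<0$.

\begin{proposition}\label{edge}
If a point of the edge with direction $a$ is regular for $u$, then the vertex is regular for $u$.
\end{proposition}

Together with part (i), this proves Theorem \ref{sing}(ii).

\subsection{Continuation on the sphere of directions}

Let $\gamma>0$ be the constant of Lemma \ref{dil} below, which depends only on the moduli. Put $Z_b=\{s:\re s<-b-\gamma|\im s|\}$.

\begin{definition}
A function $f$ is \emph{admissible at} $\omega\in S^2$ if it is defined near the origin in an open cone containing $\omega$, and $(s,x)\mapsto f(e^sx)$ extends holomorphically, with a bound $Ce^{C|s|}$, to the product of some $Z_b$ and a complex neighbourhood of $\omega$. We identify functions that agree near the origin. An admissible function over an open set of $S^2$ is a compatible family of such germs.

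Let $f$ be admissible over an open spherical cap $B$, and let $\omega\in\partial B$. We say that $f$ is \emph{regular at} $\omega$ if it has an admissible extension over a small cap centred at $\omega$.
\end{definition}

Admissibility is preserved by differentiation, multiplication by polynomials and composition with orthogonal maps. Identities between admissible functions propagate along connected open sets. Since the intersection of two caps is connected, the extension in the definition is unique. The next two lemmas are proved in Section \ref{s8}.

\begin{lemma}\label{adm}
Each field $u^m$ is admissible over its own phase, and has an admissible extension across every point of an open face. Under the hypothesis of Proposition \ref{edge}, both fields have admissible extensions over a cap centred at $a$.
\end{lemma}

\begin{lemma}\label{ext}
Let $f_1,\dots,f_r$ be harmonic and admissible over a cap $B$, and let $\omega\in\partial B$. Let $Q$ and $Q_{kl}$ be differential operators with polynomial coefficients, all homogeneous of the same degree under dilations. Suppose that the $Q_{kl}$ have lower order than $Q$, and that the principal symbol of $Q$ at $\omega$ does not vanish on the null vectors orthogonal to $\omega$. If all the functions $Qf_k-\sum_lQ_{kl}f_l$ are regular at $\omega$, then so are all the $f_k$.
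\end{lemma}

By \eqref{null}, we obtain in particular for harmonic admissible $f$:
\begin{equation}\label{int}
\partial_nf\text{ regular at }\omega\neq\pm n\quad\Longrightarrow\quad f\text{ regular at }\omega .
\end{equation}
Consequently, for an admissible solution $v$ of a Lam\'e system,
\begin{equation}\label{rec}
\phi,\ \Theta_n,\ W_n\text{ regular at }\omega\ne\pm n\quad\Longrightarrow\quad v\text{ regular at }\omega .
\end{equation}
Indeed, $H_n$ is regular by \eqref{int}. Hence so are $v_n$, $\dive_\tau v_\tau$, $\curl_\tau v_\tau$, and therefore $\Delta_\tau v_\tau$. Then $\partial_n^2H_\tau=-\Delta_\tau H_\tau$ is regular, and we apply \eqref{int} twice.

\subsection{Propagation between mirror points}

By Lemma \ref{adm}, $u^e$ and $u^i$ extend to admissible fields $v^e,v^i$ over a cap centred at $a$. Let $B$ be the largest open cap centred at $a$ to which both extend, and let $\rho\le\pi$ be its radius. The pair is matched on $P_1$ and $P_2$, and $B$ is invariant under $R_1$ and $R_2$. By analytic continuation, Lemma \ref{reflection} holds over $B$ for both planes. From now on $\phi^m,H^m,W^m,\Theta^m$ refer to $v^m$.

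We call $\omega\in\partial B$ \emph{half regular} if at least one of $v^e,v^i$ is regular at $\omega$, and \emph{fully regular} if both are.

\begin{lemma}\label{rules}
Let $\omega\in\partial B$ and $j\in\{1,2\}$. The point $\omega$ is fully regular in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item $\omega\ne\pm n_j$, and either $R_j\omega$ is fully regular, or both $\omega$ and $R_j\omega$ are half regular. The case $R_j\omega=\omega$ is allowed.
\item $\omega=\pm n_j$, $-\omega$ is fully regular, and $\omega$ is half regular.
\item $\omega=\pm n_j$, $-\omega$ is fully regular, and $n_1\cdot n_2=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $n=n_j$. In every case, two of the four fields $v^e$, $v^i$, $v^e\circ R_j$, $v^i\circ R_j$ are regular at $\omega$. Apply Remark \ref{two} to \eqref{PSV}, to \eqref{PSV} composed with $R_j$, and to \eqref{SH}. It follows that $\phi^m$, $\Theta^m_n$, $W^m_n$ are regular at $\omega$ for both $m$. Case (a) now follows from \eqref{rec}.

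In cases (b) and (c), the odd functions \eqref{odd} are regular at $-\omega$, hence at $\omega$. Thus
\begin{equation}\label{three}
[v_n],\qquad[\mu(\partial_nv_\tau+\nabla_\tau v_n)],\qquad[v_\tau-t\partial_nv_\tau]
\end{equation}
are regular at $\omega$. In case (b), let $v^m$ be regular at $\omega$. The three functions show in turn that $v^{m'}_n$, $\partial_nv^{m'}_\tau$ and $v_\tau^{m'}$ are regular.

In case (c), let $l$ be the normal of the other plane, so that $l,a$ is an orthonormal basis of $P_j$. The reflection in $l^\perp$ fixes $\omega$. By \eqref{key} for that plane, $\partial_lH^m_l$ is regular at $\omega$. By \eqref{int}, so are $H^m_l$ and $v^m_l$. Since $W^m_n$ is regular, so is $\partial_lv^m_a$, and hence $\partial_lH^m_a$. Thus $v^m_a$ is regular, by \eqref{int} again. So $v^m_\tau$ is regular for both $m$. The first two functions in \eqref{three} now show that $[\partial_lv_n]$ and $[\mu\partial_lv_n]$ are regular. Hence $\partial_lv^m_n$ and $\partial_lH^m_n$ are regular, and \eqref{int} completes the proof.
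\end{proof}

Let $G$ be the group generated by $R_1$ and $R_2$. The next lemma handles rational dihedral angles, for which Lemma \ref{rules} is not always sufficient.

\begin{lemma}\label{ode}
Let $G$ be finite and $\rho<\pi$. Let $\omega\in\partial B$ have an orbit containing none of $\pm n_1,\pm n_2$. Suppose that there are $g_\pm\in G$ with $\det g_\pm=\pm1$, and materials $m_\pm$, such that $\phi^{m_\pm}$ is regular at $g_\pm\omega$. Then $\omega$ is fully regular.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the vector space of harmonic admissible functions $f$ over $B$ with the following property. There are a product $Q_0$ of $k$ derivatives in directions $gn_j$, with $g\in G$, and homogeneous constant coefficient operators $Q_{m,g}$ of order $k$, such that
\[
Q_0f-\sum_{m,g}Q_{m,g}(\phi^m\circ g)\quad\text{is regular at }\omega .
\]
Write $f\sim f'$ if $f-f'\in\mathcal M$. Put $L=(a\times x)\cdot\nabla$ and $w^m=W^m\cdot a$. We shall prove that $L(\phi^m\circ g)\sim0$ for all $m$ and $g$.

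By \eqref{divcurl}, $w^m-L\phi^m=a\cdot\curl H^m$. This is a constant multiple of $\partial_{n_1}H^m_{n_2}-\partial_{n_2}H^m_{n_1}$. Apply $\partial_{n_1}\partial_{n_2}$, use \eqref{key} for both planes, and compose with $g$. We get
\begin{equation}\label{wL}
w^m\circ g\sim(L\phi^m)\circ g=(\det g)\,L(\phi^m\circ g).
\end{equation}
Again by \eqref{divcurl},
\[
\partial_aW^m_{n_j}=\partial_{n_j}w^m-(\kappa^m+1)(n_j\times a)\cdot\nabla\phi^m .
\]
Set $X=[w]$ and $Y=[w/\mu]$. Apply $\partial_a$ to \eqref{SH}, and note that composition with $R_j$ anticommutes with $\partial_{n_j}$. We find that $\partial_{n_j}(X+X\circ R_j)$ and $\partial_{n_j}(Y-Y\circ R_j)$ are combinations of first derivatives of the functions $\phi^m$ and $\phi^m\circ R_j$. Composing with elements of $G$, we obtain
\[
X\circ g\sim(\det g)X,\qquad Y\circ g\sim Y\qquad(g\in G).
\]
Now $w^m$ is a nonzero multiple of $X-\mu^{m'}Y$. So \eqref{wL} gives
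\begin{equation}\label{LXY}
L(\phi^m\circ g)\sim c_m\big(X-(\det g)\,\mu^{m'}Y\big),\qquad c_m\ne0 .
\end{equation}
For $(m,g)=(m_\pm,g_\pm)$ the left-hand side is regular at $\omega$. Hence $X-\mu^{m_+'}Y\sim0$ and $X+\mu^{m_-'}Y\sim0$. The shear moduli are positive, so $X\sim0$ and $Y\sim0$. By \eqref{LXY}, all the functions $L(\phi^m\circ g)$ belong to $\mathcal M$.

We can use the same $Q_0$ for these finitely many functions. None of the vectors $gn_j$ is parallel to $\omega$, and neither is $a\times\omega\neq0$. By \eqref{null}, Lemma \ref{ext} applies with $Q=Q_0L$. Thus every $\phi^m\circ g$ is regular at $\omega$. By \eqref{key} and \eqref{int}, $H^m_{n_1}$ and $H^m_{n_2}$ are regular at $\omega$. The formula for $\dive H$ shows that $\partial_aH^m_a$ is regular, and hence so is $H^m_a$. Therefore $v^m$ is regular at $\omega$.
\end{proof}

\subsection{Proof of Proposition \ref{edge}}

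\textit{Step 1. Let $\omega\in\partial B\setminus\{a_1,a_2\}$. Then one of $\phi^e,\phi^i$ is regular at $\omega$. Moreover, $\omega$ is half regular, except possibly when $\omega=\nu$ and $\pi/2<\rho<\pi$.}

Consider the meridians from $a$ to $-a$. Each crosses $P_3$ exactly once. In the open hemisphere bounded by $P_3$ that contains $a$, the link consists of two meridian arcs issuing from $a$. In the opposite hemisphere it is either empty or a half great circle in $P_1$ or $P_2$. Hence each of the two open parts of a meridian lies in one phase or in one open face.

Let $\Gamma$ be the meridian arc from $a$ to $\omega$. If $\omega=-a$, take the meridian through $a_1$. Near $a$ we have $v^m=u^m$ in phase $m$. By Lemma \ref{adm}, this persists as long as $\Gamma$ stays in the closure of that phase and avoids $a_1,a_2$. So $\omega$ is half regular, unless $\Gamma$ passes through a point $z\neq\omega$ of the closed face contained in $P_3$. In that case $z\in B$, and for one material $m$ we have $v^m=u^m$ in phase $m$ near $z$. There are two possibilities.

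Suppose $z=a_j$. Both $(u^e,u^i)$ and $(v^e,v^i)$ satisfy the transmission conditions on the face in $P_j$ that ends at $z$. By Holmgren's theorem, also $v^{m'}=u^{m'}$ in phase $m'$ near $z$. We may therefore follow $\Gamma$ beyond $z$, and $\omega$ is half regular.

Suppose instead that $z$ is in the open face. Then $(v^m,u^{m'})$ is matched on $P_3$ near $z$. By Remark \ref{two}, near $z$ the functions $\phi^m,\Theta^m_\nu,W^m_\nu$ are linear combinations of two kinds of terms: the corresponding functions of $u^{m'}$, and $\phi^m,\Theta^m_\nu,W^m_\nu$ composed with $R_3$. Terms of the first kind are admissible along the closed arc from $z$ to $\omega$, which lies in the closure of phase $m'$ and avoids the edges. So are terms of the second kind. Indeed, $a\cdot R_3y>a\cdot y$ when $y\cdot\nu>0$, so $R_3$ maps this arc into $B$. Hence $\phi^m,\Theta^m_\nu,W^m_\nu$ are regular at $\omega$. By \eqref{rec}, $v^m$ is regular there unless $\omega=\nu$. Finally, $\omega=\nu$ implies $\rho>\pi/2$, because $\nu\cdot a<0$.

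\medskip
\noindent\textit{Step 2. We have $\rho=\pi$.}

Suppose $\rho<\pi$. We show that every point of the circle $\partial B$ is fully regular. By compactness, $v^e$ and $v^i$ then extend to a larger cap, which is a contradiction.

Let $O\subset\partial B$ be an orbit of $G$. Regard it as a connected graph in which $\omega$ is joined to $R_1\omega$ and $R_2\omega$.

\emph{Case 1: $G$ is infinite and $O$ contains none of $\pm n_1,\pm n_2$.} The orbit is infinite, and at most three of its points fail to be half regular. So it contains two adjacent half regular points. By Lemma \ref{rules}(a) they are fully regular, and full regularity spreads to all of $O$.

\emph{Case 2: $G$ is finite and $O$ contains none of $\pm n_1,\pm n_2$.} Every orbit on $\partial B$ of the rotation subgroup of $G$ contains a point other than $a_1$ and $a_2$. Otherwise it would be $\{a_1,a_2\}$, the subgroup would be generated by a half turn, and $a,a_1,a_2$ would be coplanar. By Step 1, Lemma \ref{ode} applies to every point of $O$.

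\emph{Case 3: $O$ contains one of $\pm n_1,\pm n_2$.} Then $\rho=\pi/2$, so all the points of $O$ other than $a_1,a_2$ are half regular. Suppose first that $O$ contains neither $a_1$ nor $a_2$. Each $\omega\in O$ differs from $\pm n_j$ for at least one $j$, and Lemma \ref{rules}(a) applies.

Suppose now that $a_1\in O$, the case $a_2\in O$ being symmetric. Since $R_jn_j=-n_j$, we have $O=-O$. So $O$ contains the two points $\pm a_1$, both fixed by $R_1$. The graph $O$ is therefore a path with these endpoints. Its inner points are fixed by neither reflection, so $a_2\notin O$. Thus every point of $O$ except $a_1$ is half regular.

By Lemma \ref{rules}(a) with $j=1$, the point $-a_1$ is fully regular. Moving along the path, Lemma \ref{rules}(a) and (b) show that every inner point is fully regular. The last step joins $R_2a_1$ to $a_1$. If $a_1\neq\pm n_2$ we use (a). Otherwise $n_1\cdot n_2=0$ and we use (c).

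\medskip
\noindent\textit{Step 3. Conclusion.}

Now $B=S^2\setminus\{-a\}$. The point $-a$ is half regular by Step 1 and is fixed by $R_1$. So it is fully regular by Lemma \ref{rules}(a). Hence each $v^m$ solves its Lam\'e system in a punctured ball, and $|v^m(x)|\le C|x|^{-C}$.

Such a solution is the sum of an analytic function and finitely many derivatives of Kelvin's solution, which are homogeneous of degree at most $-1$. If the singular part were nonzero, its term of lowest degree would be nonzero on every open cone, and $v^m$ would not be of class $H^1$ on any truncated open cone. But $v^m=u^m\in H^1$ on such a cone. Hence $v^m$ is analytic at the origin. It agrees with $u^m$ in the connected phase $m$, so the vertex is regular. \qed

\section{Proof of the main Theorems}\label{s7}

\begin{lemma}\label{energy}
Assume \eqref{mono}. Let $D$ be a polyhedron, and let $D'\subsetneq D$ be a polyhedron or the empty set. If $\Lambda^\Sigma_D\psi=\Lambda^\Sigma_{D'}\psi$, then $\psi$ is the trace of an infinitesimal rigid motion.
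\end{lemma}

\begin{proof}
Let $E_-\le E_+$ be the two energy functionals and $u_-,u_+$ their minimizers with trace $\psi$. By Lemma \ref{ucp} these agree near $\partial\Omega$, so $E_-(u_-)=E_+(u_+)$. Since $E_-(u_-)\le E_-(u_+)\le E_+(u_+)$, the strain of $u_+$ vanishes in $D\setminus D'$. Rigid motions solve the transmission problem, so unique continuation shows that $u_+$ is rigid in $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u_0,u_1$ be the two solutions. Since the tractions agree, $\psi$ detects both polyhedra. Suppose $D_0\neq D_1$, and take $K$ and $x$ from Proposition \ref{geo}. Say that $x$ is an edge point of $D_0$. It is a face point of $D_1$ or lies off $\partial D_1$. So in a small ball centred at $x$, the restriction of $u_1$ to each phase of $D_1$ extends analytically to the whole ball.

This ball meets $\mathcal G(K)$, where $u_0=u_1$ by Lemma \ref{ucp}. Hence one of these extensions agrees with $u_0$ on an open subset of a phase of $D_0$, and so on that whole phase. Thus $x$ is a regular point of $u_0$, which contradicts Theorem \ref{sing}(ii).

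The last assertion is Lemma \ref{energy} with $D'=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hull}]
Let $V$ be an extreme point of $\conv(D_0\cup D_1)$. Suppose that it belongs to only one of the polyhedra, say $D_0$. Then $V$ is a vertex of $D_0$, and $u_1$ is analytic near $V$. By Lemma \ref{ucp} with $K=D_0\cup D_1$, the field $u_1$ extends $u_0^e$. This contradicts Theorem \ref{sing}(i). So every extreme point lies in both polyhedra, and the convex hulls agree. The interior materials were not compared in this argument.

If $D_0$ is convex, it follows that $D_1\subset D_0$. Lemma \ref{energy} then gives the last assertion, since a rigid motion detects nothing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
We first describe the charts of $\mathcal S$. Let $D$ be simple, with $M$ faces and vertices $V_k$. Perturb the planes of the faces independently, with a small parameter $p\in\RR^{3M}$. Each vertex is the transversal intersection of three planes, so it moves to a point $V_k(p)$ that is analytic in $p$. Triangulate the faces using only their vertices, and extend the piecewise affine nodal functions to Lipschitz functions $\eta_k$ with compact support in $\Omega$. Then
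\[
\Phi_p(x)=x+\sum_k\eta_k(x)\,(V_k(p)-V_k)
\]
is a bi-Lipschitz map of $\Omega$ onto itself, equal to the identity near $\partial\Omega$. The set $D_p=\Phi_p(D)$ is a simple polyhedron with the perturbed planes. These charts are analytically compatible, and
\begin{equation}\label{dH}
d_H(\partial D_p,\partial D_q)\le C|p-q| .
\end{equation}

Pulling \eqref{bvp} back by $\Phi_p$ gives a coercive problem whose coefficients depend analytically on $p$ in $L^\infty(\Omega)$. Hence $F(p)=\Lambda^\Sigma_{D_p}\psi$ is real analytic, with values in a Hilbert space. By Theorem \ref{main}, $F$ is injective on $\mathcal S$.

The \L ojasiewicz inequality \cite[Section 6]{BM} states that, on compact sets, the modulus of a real-analytic function is bounded below by a constant times a power of the distance to its zero set. In a chart, the zero set of $\|F(p)-F(q)\|^2$ is the diagonal. So $|p-q|\le C\|F(p)-F(q)\|^\theta$ locally. With \eqref{dH}, this proves \eqref{holder} near the diagonal of $\mathcal K\times\mathcal K$. Away from the diagonal, $\|F(p)-F(q)\|$ has a positive lower bound by compactness and injectivity.

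Let $\mathcal N$ be the set where $dF$ is not injective. Locally it is the zero set of the analytic function $\det(dF^*dF)$. If it had an interior point, $dF$ would have constant rank less than $3M$ on some open set. Then $F$ would be constant along a curve, contrary to injectivity. Near a point outside $\mathcal N$ we have $|p-q|\le C\|F(p)-F(q)\|$. The same compactness argument gives the last assertion.
\end{proof}

\section{Appendix}\label{s8}

The first lemma is an instance of the method of nested estimates \cite{MN}.

\begin{lemma}\label{dil}
Let $u\in H^1(B_1)$ solve $\dive(\CC\nabla u)=0$ in the unit ball, where $\CC$ takes the values $\CC^e,\CC^i$.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $\CC$ is invariant under dilations. There is $\gamma>0$, depending only on the moduli, such that $s\mapsto u_s=u(e^s\,\cdot)$ extends holomorphically to $Z_0$ with values in $H^1(B_1)$. Each $u_s$ is a solution, and $\|u_s\|_{H^1}\le Ce^{C|s|}\|u\|_{H^1}$.
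\item Suppose that $\CC$ is invariant under translations in a subspace. Then the translates of $u$ in this subspace depend real analytically on the translation, in $H^1$ of smaller balls.
\end{enumerate}
\end{lemma}

\begin{proof}
For a solution $z$ and a Lipschitz cut-off $\eta$, Korn's first inequality gives the Caccioppoli estimate $\int|\nabla(\eta z)|^2\le C\int|\nabla\eta|^2|z|^2$. Let $E=x\cdot\nabla$. For $\delta>0$, choose $\eta=1$ in $B_{re^{-\delta}}$ and $\eta=0$ outside $B_r$, with $|\nabla\eta|\le1/(\delta|x|)$. Applying the estimate to difference quotients in the dilation parameter, we find that $Eu$ is a solution and that
\[
\|\nabla Eu\|_{L^2(B_{re^{-\delta}})}\le\frac C\delta\,\|\nabla u\|_{L^2(B_r)} .
\]
Iterating $k$ times with $\delta=b/k$, we obtain
\[
\|\nabla E^ku\|_{L^2(B_{e^{-b}})}\le(Ck/b)^k\,\|\nabla u\|_{L^2(B_1)} .
\]
Also $|E^ku|\le|\nabla E^{k-1}u|$. So for every $b>0$ the Taylor series of $u_s$ at $s=-b$ converges for $|s+b|\le b/\gamma$, with a fixed $\gamma$, and satisfies the stated bound. This proves (i). Part (ii) follows in the same way, with directional derivatives in place of $E$.
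\end{proof}

By (ii), the Cauchy data of a solution on an open face are analytic. The theorems of Cauchy--Kovalevskaya and Holmgren then show that face points are regular.

\begin{proof}[Proof of Lemma \ref{adm}]
Let $x_0$ be a face or edge point, and let $B'$ be a ball centred at $x_0$ in which $D$ is a half-space or a wedge. Let $\mathcal R$ be the space of solutions in $H^1(B')$ for which $x_0$ is regular. We claim that, for $u\in\mathcal R$, both fields extend holomorphically to a fixed complex ball centred at $x_0$, where they are bounded by $C\|u\|_{H^1(B')}$.

Apply Lemma \ref{dil}(i) with centre $x_0$. For very negative $\re s$ we have $u_s=\sum_Ne^{Ns}p_N$, where in each phase $p_N$ is the Taylor term of degree $N$. So $u_s$ is $2\pi i$-periodic there. By analytic continuation, it is periodic on a half-strip $\{\re s\le-b,\ |\im s|\le2\pi\}\subset Z_0$, with $b$ independent of $u$. Cauchy's estimate in the variable $e^s$ gives $\|p_N\|_{H^1(B')}\le Ce^{Nb}\|u\|_{H^1(B')}$.

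Each phase contains a fixed ball. The supremum of a polynomial of degree $N$ on a fixed complex ball is at most $C^{N+1}$ times its $L^2$ norm on a fixed real ball. Summing the Taylor series proves the claim. In particular, $\mathcal R$ is closed.

Suppose now that one point of an edge is regular. The translates of $u$ along the edge form an analytic curve in $H^1(B')$, for $B'$ small, by Lemma \ref{dil}(ii). This curve lies in $\mathcal R$ for small translations, hence for all of them. So every point of the open edge is regular.

Finally, apply Lemma \ref{dil}(i) at the vertex, after rescaling. Let $x_0=\omega/2$ be a face point or a point of a regular edge. The restriction of $u_s$ to $B'$ lies in $\mathcal R$ for real $s$, and therefore for all $s\in Z_0$. By the claim, the two fields are admissible at $\omega$. If $\omega$ lies inside a phase, we use instead the interior analytic estimates for the Lam\'e system.
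\end{proof}

\begin{proof}[Proof of Lemma \ref{ext}]
Write $x=e^s\omega(y)$, where $y\in\RR^2$ is an analytic coordinate on $S^2$ with $\omega(0)=\omega$. After multiplication by powers of $e^s$, all the operators have coefficients that are analytic in $y$ and independent of $s$.

Let $d$ be the order of $Q$. Restrict the principal symbols of $\Delta$ and $Q$ to covectors with no $ds$ component. By hypothesis, at $y=0$ the resulting binary forms, of degrees $2$ and $d$, have no common root. So their resultant is nonzero near $y=0$. Every binary form of degree $d+1$ is therefore a combination of them, with multipliers of degrees $d-1$ and $1$ that are analytic in $y$.

Let $U$ be the vector of all the derivatives in $(s,y)$ of order at most $d$ of all the $f_k$. The equations $\Delta f_k=0$ and the hypothesis now give a system
\[
\partial_{y_j}U=A_j(y)\,\partial_sU+B_j(y)\,U+G_j,\qquad j=1,2 .
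\]
Here $A_j,B_j$ are analytic near $0$, and the $G_j$ are admissible at $\omega$.

We use the linear Cauchy--Kovalevskaya theorem \cite[Section 9.4]{Ho}, in which the domain of existence does not depend on the size of the data and the solution is bounded linearly by the data. It provides $\varepsilon>0$ with the following property. Let $y_1$ be close to $0$, and prescribe at $y=y_1$ bounded holomorphic data in a disc $|s-s_1|<1$ far inside the sector where the $G_j$ are defined. Then the system, restricted to the complex lines $y=y_1+\tau v$ with $|v|\le1$, has a solution holomorphic in $(s,\tau,v)$ for $|s-s_1|<1/2$ and $|\tau|<\varepsilon$.

Choose $y_1$ with $\omega(y_1)\in B$ and $|y_1|<\varepsilon/2$, and take the data $U(s,y_1)$. For small $\tau$ the solution is $U(s,y_1+\tau v)$. So it depends only on $(s,\tau v)$, and it continues $U$ to $|y-y_1|<\varepsilon$. The radius $\varepsilon$ does not depend on $s_1$. Letting $s_1$ vary over a sector $Z_b$ with $b$ large, we obtain a holomorphic extension to $Z_b\times\{|y|<\varepsilon/2\}$ with an exponential bound. This is the required admissible extension.
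\end{proof}

\end{document}
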